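\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\CE}{{\cal E}}
\newcommand{\CX}{{\cal X}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CU}{{\cal U}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{\bf What the dynamics of a two-phase material cannot reveal: infinite-dimensional families of convex inclusions with the same response at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The quasistatic response of an inclusion to a uniform, time-dependent field is governed by a matrix-valued Markov function, its polarization tensor. This function reveals the area of a planar inclusion. We show that it does not determine the shape, even locally and even among strictly convex inclusions with analytic boundary. We construct an infinite-dimensional family of such inclusions which have exactly the same dipole moment at all times, for every pair of materials and every driving signal. The family comes from a local solution of the inverse spectral problem. In a class of inclusions obtained by conformal welding, the resonances, their dipole moments and one component of their quadrupole moments are coordinates, subject to a single sum rule. Within this class, the dipole and quadrupole responses together do determine the inclusion. We also prove that every noncircular ellipse has an infinite-dimensional family of deformations, not produced by M\"obius maps, that preserve its whole Neumann--Poincar\'e spectrum.
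\end{abstract}

\section{Introduction}

If one phase of a two-phase material has memory, the contrast between the phases varies with frequency, and one experiment in the time domain samples a continuum of contrasts. The response to a uniform field is then described by a Markov function whose measure depends only on the geometry \cite{Bergman,GP,Milton}. Mattei, Milton and Putinar \cite{MMP1} designed signals that return the mass of this measure, which is the volume of a phase, at a chosen instant and with exponentially small error. In \cite{MMP2} they made the recovery exact for a large class of materials. In principle the entire measure can be recovered \cite{Cherkaev}. This leaves a question that limits every method of this kind: how much of the geometry does the measure contain?

For unrestricted microstructures it cannot contain everything, since the discs of a coated disc assemblage can be rearranged freely \cite{Milton}. For a single smooth inclusion there were reasons for optimism. By the theorem of Kang and Milton \cite{KM}, an ellipse is determined by its area and its polarization tensor, and hence by its measure. Polarization tensors at several frequencies classify shapes well in models of electric fish \cite{ABGW}. The atoms of the measure lie at the plasmonic resonances, which are the eigenvalues of the Neumann--Poincar\'e operator \cite{KPS}. These have been used to reconstruct shapes numerically \cite{ACLZ} and to classify certain algebraic shapes \cite{APRYZ}. The general uniqueness results, however, need much more data. The reconstruction in \cite{MMP1} uses infinitely many boundary potentials. Ammari and Triki \cite{AT} need only one applied current, but they record the potential on the whole boundary over a band of frequencies.

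Our main purpose is to show that the measure does not determine the shape, and that it can fail to do so by infinitely many dimensions. Theorem 2 gives a family of strictly convex planar inclusions with analytic boundaries, depending on an infinite sequence of free parameters, which all have the same explicit Markov function. No choice of materials and no uniform driving field can distinguish them through their dipole moments.

We obtain this family by solving the inverse spectral problem locally (Theorem 1). In the class of inclusions we construct, each resonance carries four real coordinates. The Markov function records three of them, and the fourth is a component of the quadrupole moment. Thus we find both which nearby measures occur and what has to be measured in addition.

The same construction answers the analogue of Kac's question \cite{Kac} for the Neumann--Poincar\'e operator. Its planar spectrum is invariant under M\"obius maps \cite{Schiffer1}, and we know of no earlier isospectral deformations other than these. Theorem 3 shows that every noncircular ellipse has infinitely many independent ones. The situation for the Dirichlet Laplacian is very different: the examples of Gordon, Webb and Wolpert \cite{GWW} are pairs of nonconvex domains with corners, and ellipses of small eccentricity are determined by their spectra \cite{HZ}. Theorem 4 removes the smallness assumptions of Theorem 2, at the price of a generic choice of the inclusion.

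Several ingredients are borrowed. The link between the spectrum and the Grunsky matrix is due to Schiffer \cite{Schiffer2}. Our way of deforming a curve is a translation in universal Teichm\"uller space, suggested by the period mapping of \cite{NS,TT}. To first order near a circle the Grunsky matrix is a weighted Hankel matrix, and the count of four coordinates per eigenvalue mirrors the theory of G\'erard and Grellier for Hankel operators \cite{GG}. The use of spectral data as analytic coordinates follows P\"oschel and Trubowitz \cite{PT}.

The main difficulty here is that the eigenvalues, and the gaps between them, tend to zero exponentially. We overcome it by keeping the ellipse fixed as a Riemann surface on one side of the interface, and perturbing only the surface welded to it. The perturbation then has exactly the size of the gaps, and all the eigenvalues can be treated at once.

\section{The Markov function of an inclusion and its spectral data}

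We identify the plane with $\mathbb C$ and write $c\cdot x=\Real(\bar cx)$. Let $D$ be a bounded domain whose boundary $\Gamma$ is an analytic Jordan curve. Suppose $D$ has modulus $\sigma_1$ and the rest of the plane has modulus $\sigma_2$. These may be conductivities, permittivities or antiplane shear moduli. Put $k=\sigma_1/\sigma_2$, and assume at first that $k>0$. The potential due to a uniform applied field $e$ solves
\begin{equation}\label{U}
\nabla\cdot\big[(1+(k-1)\chi_D)\nabla U\big]=0,\qquad
U=e\cdot x-\frac{(M_D(z)e)\cdot x}{\pi|x|^2}+O(|x|^{-2}),\qquad z=\frac{1+k}{1-k}.
\end{equation}
This defines the $2\times2$ matrix $M_D(z)$, which up to a constant factor is the polarization tensor \cite{AK}.

Let $H$ be the space of real functions in $H^{1/2}(\Gamma)$ modulo constants. We extend each $u\in H$ harmonically to both sides of $\Gamma$, regarding $\infty$ as an interior point of the exterior. Let $E_i$ and $E_e$ be the Dirichlet forms of the interior and exterior extensions, and define $\ell(u)$ by
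\[
u=u(\infty)+\ell(u)\cdot x/|x|^2+O(|x|^{-2}).
\]
Poincar\'e's eigenvalue problem is
\begin{equation}\label{P}
E_i(u,v)-E_e(u,v)=\mu\,[E_i(u,v)+E_e(u,v)]\quad\text{for all }v\in H .
\end{equation}
It is classical that the eigenvalues lie in $(-1,1)$ and tend to zero, and that there is a basis of eigenfunctions orthogonal for both forms \cite{KPS}. We call the eigenvalues the {\it spectrum} of $\Gamma$. Up to the conventional factor $2$, they are the nontrivial eigenvalues of the Neumann--Poincar\'e operator.

\head{Lemma 1}
{\it Let $u_l$ be an orthogonal basis of eigenfunctions, with eigenvalues $\mu_l$, normalized by $E_e(u_l,u_l)=\pi$ and $u_l(\infty)=0$. Then, outside $D$,
\begin{equation}\label{exp}
U-e\cdot x=\sum_l\frac{(1-\mu_l^2)\,e\cdot\ell(u_l)}{z-\mu_l}\,u_l,
\quad\text{and so}\quad
M_D(z)=\pi\sum_l(1-\mu_l^2)\frac{\ell(u_l)\otimes\ell(u_l)}{\mu_l-z}.
\end{equation}}

\head{Proof}
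Let $U_\infty$ be continuous, zero on $\overline D$ and harmonic outside, with $U_\infty-e\cdot x$ bounded. Then $U=U_\infty+u^{(k)}$ with $u^{(k)}\in H$. The transmission condition, followed by Green's formula in the exterior, gives
\begin{equation}\label{weak}
kE_i(u^{(k)},v)+E_e(u^{(k)},v)=\int_\Gamma v\,\partial_\nu U_\infty\,ds=2\pi\,e\cdot\ell(v).
\end{equation}
Since $E_i(u_l,u_l)=\pi(1+\mu_l)/(1-\mu_l)$, the coefficient of $u_l$ in $u^{(k)}$ is
\[
\frac{2(1-\mu_l)\,e\cdot\ell(u_l)}{1+k-\mu_l(1-k)}.
\]
Subtracting the same expression for $k=1$, where $U=e\cdot x$, gives \eqref{exp}.\done

Thus $M_D$ is a Markov function. First order perturbation theory shows that its mass is $|D|$ times the identity. By analytic continuation it also governs complex contrasts. For dispersive phases and an applied field $e(t)$, the induced dipole moment at frequency $\omega$ is a fixed multiple of $M_D(z(\omega))\widehat e(\omega)$. Two inclusions with the same $M_D$ therefore have the same dipole moment at all times, whatever the materials and the signal.

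In the plane the eigenfunctions come in conjugate pairs. We call a nonconstant function $F$, holomorphic in the closed exterior of $D$ including $\infty$, a {\it mode} with eigenvalue $\lambda\in(0,1)$ if
\begin{equation}\label{mode}
\overline F-\lambda F\ \text{ on }\Gamma\text{ is the boundary value of a holomorphic function in }D.
\end{equation}
Write $F=u+iv$. The function in \eqref{mode} is $(1-\lambda)u-i(1+\lambda)v$. By the Cauchy--Riemann equations, the interior normal derivative of $u$ is $-(1+\lambda)/(1-\lambda)$ times the exterior one. Hence $\Real F$ solves \eqref{P} with $\mu=\lambda$. In the same way $\Real(iF)$ solves it with $\mu=-\lambda$.

Suppose that modes $F_1,F_2,\ldots$, with $\lambda_1>\lambda_2>\cdots$, are complete in the Dirichlet space of holomorphic functions in the exterior, modulo constants. Then the functions $\Real F_n$ and $\Real(iF_n)$ form an orthogonal basis of $H$. The $F_n$ are therefore orthogonal, and the spectrum consists of the simple eigenvalues $\pm\lambda_n$. We normalize by
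\begin{equation}\label{data}
\int_{\mathbb C\setminus D}|F_n'|^2=\pi,\qquad
F_n(x)=c_n\Big(\frac1x+\frac{s_n}{x^2}+\cdots\Big),\qquad t_n=\Imag s_n .
\end{equation}
In Sections 4 and 5 we will have $\Real c_n\neq0$, and we fix the sign of $F_n$ by $\Real c_n>0$. We call $\lambda_n$, $c_n$, $t_n$ the {\it spectral data} of $D$. Lemma 1 gives
\begin{equation}\label{M}
M_D(z)=\pi\sum_{n\ge1}(1-\lambda_n^2)\left[\frac{c_n\otimes c_n}{\lambda_n-z}+\frac{(ic_n)\otimes(ic_n)}{-\lambda_n-z}\right],
\end{equation}
where $c_n$ and $ic_n$ are read as real vectors. Note that $t_n$ does not appear.

\section{A class of inclusions obtained by welding to an ellipse}

Fix $0<r<\tau<1$ and put $q=r^2$. The Joukowski map $J(w)=w+q/w$ takes the unit circle to an ellipse with semi-axes $1\pm q$. Let $\CE$ be the interior of this ellipse. Then $J$ maps $r<|w|<1$ conformally onto $\CE$ with its focal segment removed. The monic Chebyshev polynomials of that segment satisfy $P_j(J(w))=w^j+q^jw^{-j}$. They are an orthogonal basis of the Dirichlet space of $\CE$, and
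\begin{equation}\label{cheb}
F=\sum_{j\ge1}\frac{b_j}{\sqrt j}P_j\quad\text{has}\quad\int_\CE|F'|^2=\pi\sum_{j\ge1}(1-q^{2j})|b_j|^2 .
\end{equation}

Let $\CX$ be the space of complex sequences $a=(a_N)_{N\ge2}$ with $\|a\|=\sup_N N^3|a_N|<\infty$, regarded as a real Banach space. Put
\[
f_a(w)=w-\sum_{N\ge2}a_Nw^{N+1},\qquad g_a(w)=f_a(rw)/r .
\]
Let $\CA$ be the space of series $\sum_{m,j\ge0}\gamma_{mj}w^mv^j$ with $\sup(1+m+j)^3|\gamma_{mj}|<\infty$. After rescaling the norm this is a Banach algebra. Indeed, $\sum(1+m+j)^{-3}<\infty$, and in each term of a product one factor carries at least half the total degree. We call $a$ {\it admissible} if
\begin{equation}\label{gr}
\frac{f_a(w)-f_a(v)}{w-v}=1-\sum_{m+j\ge2}a_{m+j}w^mv^j=\exp\Big(-\sum_{m,j\ge0}\gamma_{mj}w^mv^j\Big)
\end{equation}
for some $\gamma\in\CA$ with $\gamma_{00}=0$. In that case $f_a$ is univalent in the unit disc. The power series of the logarithm shows that the admissible $a$ form an open set containing $0$, on which $\gamma$ depends analytically on $a$. The Grunsky matrix is $K_{mj}=\sqrt{mj}\,\gamma_{mj}$ for $m,j\ge1$. Its entries are $O((m+j)^{-2})$, and near $a=0$
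\begin{equation}\label{K}
|K_{mj}|\le C\|a\|(m+j)^{-2},\qquad \dot K_{mj}=\sqrt{mj}\,a_{m+j}.
\end{equation}
Here and in Sections 4 and 6, a dot denotes the term linear in $a$ at $a=0$.

Let $V_a$ be the complement of $g_a(\{|w|\le1\})$ in the Riemann sphere. We weld $\CE$ to $V_a$ by identifying $J(w)$ with $g_a(w)$ for $|w|=1$. The result is a compact Riemann surface of genus zero, on which $w$ is a coordinate in the annulus $r<|w|<1/r$. There is a unique conformal map $\Phi_a$ of this surface onto the sphere with
\begin{equation}\label{Phi}
\Phi_a=\frac1{w-\tau}+O(w-\tau)\quad\text{as }w\to\tau .
\end{equation}
Our inclusion is
\[
D_a=\Phi_a(V_a).
\]
It is bounded, its boundary is an analytic Jordan curve, and its exterior is $\Phi_a(\CE)$. We regard modes as functions on $\CE$, and from now on a prime denotes $d/dw$. Since $1/\Phi_a=w-\tau+O((w-\tau)^3)$, we have
\begin{equation}\label{cs}
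c_n=F_n'(\tau),\qquad s_n=\frac{F_n''(\tau)}{2F_n'(\tau)} .
\end{equation}

For $a=0$ the map $J$ extends to $V_0$, so
\begin{equation}\label{Phi0}
\Phi_0=\frac{J'(\tau)}{J(w)-J(\tau)}+\frac{J''(\tau)}{2J'(\tau)} .
\end{equation}
Thus $\partial D_0$ is an inverted ellipse.

The curve $\partial D_a$ depends continuously on $a$, with all its derivatives. To see this, let $\tilde a\to a$. The union of $\CE$ and the annulus is a larger ellipse independent of $\tilde a$. On it the univalent functions $\Phi_{\tilde a}$, normalized by \eqref{Phi}, form a normal family. By the maximum principle they are then uniformly bounded on $V_{\tilde a}$. Every subsequential limit is therefore meromorphic on the surface belonging to $a$, has only one pole, and satisfies \eqref{Phi}. Hence it equals $\Phi_a$.

The next lemma is the key estimate. Its constants do not depend on $n$.

\head{Lemma 2}
{\it There are $\epsilon,C>0$, depending only on $r$, such that for $\|a\|<\epsilon$ the inclusion $D_a$ has a complete system of modes $\sum_jb_j^{(n)}P_j/\sqrt j$, $n\geq1$, with strictly decreasing eigenvalues $\lambda_n=q^n(1+\xi_n)$, where $\Real b^{(n)}_n=1$ and
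\begin{equation}\label{est}
|\xi_n|\le C\|a\|n^{-2},\qquad |b_j^{(n)}-\delta_{jn}|\le C\|a\|n^{-2}r^{|j-n|}.
\end{equation}
The functions $\xi_n$, $\Real b_j^{(n)}$ and $\Imag b_j^{(n)}$ extend holomorphically, with the same bounds, to the ball of radius $\epsilon$ in the complexification of $\CX$. Moreover,
\begin{equation}\label{lin}
\dot\xi_n=-(1-q^{2n})\,n\Real a_{2n},\qquad
\dot b_j^{(n)}=(1-q^{2n})\sqrt{jn}\left[\frac{\Real a_{j+n}}{r^{j-n}-r^{n-j}}-\frac{i\Imag a_{j+n}}{r^{j-n}+r^{n-j}}\right],
\end{equation}
where the first fraction is omitted when $j=n$.}

\head{Proof}
Differentiating the logarithm of \eqref{gr} gives, for $|v|<|w|=1$,
\[
\frac{g_a'(v)}{g_a(w)-g_a(v)}=\sum_{j\ge1}v^{j-1}\Big[w^{-j}+j\sum_{m\ge0}r^{m+j}\gamma_{mj}w^m\Big].
\]
The left side is the boundary value of a holomorphic function on $V_a$. Let $d_j=O(r^j)$, multiply by $\sum_jd_jv^{-j}/\sqrt j$, and integrate over a circle with radius between $r$ and $1$. It follows that
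\begin{equation}\label{faber}
\sum_{j\ge1}\frac{d_jw^{-j}+(Zd)_jw^j}{\sqrt j},\qquad\text{where }Z_{mj}=r^{m+j}K_{mj},
\end{equation}
is also the boundary value of a holomorphic function on $V_a$.

Take $F$ as in \eqref{cheb}, with $b_j=O(r^j)$. On the unit circle, the coefficients of $w^{-j}/\sqrt j$ and $w^j/\sqrt j$ in $\overline F-\lambda F$ are $\bar b_j-\lambda q^jb_j$ and $q^j\bar b_j-\lambda b_j$. So $F$ is a mode if
\[
q^m\bar b_m-\lambda b_m=\sum_jr^{m+j}K_{mj}(\bar b_j-\lambda q^jb_j)\quad\text{for all }m\ge1 .
\]
Fix $n$, and substitute $\lambda=q^n(1+\xi)$ and $b_j=r^{n-j}B_j$. After division by $r^{m+n}$ the equations become
\begin{equation}\label{scaled}
\overline B_m-\kappa_mB_m=\sum_jK_{mj}(\overline B_j-\lambda q^jB_j),\qquad\kappa_m=(1+\xi)q^{n-m}.
\end{equation}
The exponentially small gaps have now disappeared.

We take the left side of \eqref{scaled} as the unknown $y\in\ell^\infty$. With the normalization $\Real B_n=1$, it determines
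\begin{equation}\label{B}
\xi=-\Real y_n,\qquad \Real B_m=\frac{\Real y_m}{1-\kappa_m}\ \ (m\ne n),\qquad \Imag B_m=-\frac{\Imag y_m}{1+\kappa_m}.
\end{equation}
Suppose $|\xi|<(1-q)/2$. Then $|\kappa_m|\le q(3-q)/2<1$ for $m<n$, and $|\kappa_m|\ge q^{n-m}(1+q)/2>1$ for $m>n$. Hence
\begin{equation}\label{Best}
|B_m-\delta_{mn}|\le C\min(1,q^{m-n})\,|y_m| .
\end{equation}
Let $e_n$ be the $n$th unit sequence. Equation \eqref{scaled} now reads
\begin{equation}\label{fix}
y=(1-q^{2n})Ke_n+KG_n(y),\qquad G_n(y)_j=\overline B_j-\lambda q^jB_j-(1-q^{2n})\delta_{jn}.
\end{equation}

These formulas and bounds remain valid when all real and imaginary parts are treated as independent complex variables. The maps $G_n$ vanish at $0$, and they are holomorphic and bounded on a fixed ball of the complexified $\ell^\infty$, uniformly in $n$. By Cauchy's estimate their first two derivatives are uniformly bounded on a smaller ball. By \eqref{K},
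\[
\|K\|_{\ell^\infty\to\ell^\infty}\le C\|a\|,\qquad \|Ke_n\|_\infty\le C\|a\|n^{-2}.
\]
So for $\|a\|<\epsilon$, with $\epsilon$ independent of $n$, the right side of \eqref{fix} is a contraction of that smaller ball, with constant at most $1/2$. Its fixed point is holomorphic in $a$ and satisfies $\|y\|_\infty\le C\|a\|n^{-2}$. Together with \eqref{Best} this gives \eqref{est}. Also $\dot y_m=(1-q^{2n})\sqrt{mn}\,a_{m+n}$, and \eqref{B} then gives \eqref{lin}.

For small $\epsilon$ the $\lambda_n$ lie in $(0,1)$ and decrease strictly. By \eqref{est}, the operator on $\ell^2$ that sends $e_n$ to $b^{(n)}$ differs from the identity by an operator of Hilbert--Schmidt norm at most $C\|a\|$. It is therefore invertible for small $\epsilon$, and the modes are complete.\done

Let $F_{n,a}$ be the mode of Lemma 2 multiplied by the positive constant that makes its Dirichlet integral equal to $\pi$. Put $\phi_j(w)=\sqrt j\,(w^j-q^jw^{-j})$. Then
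\begin{equation}\label{ratio}
\frac{F_{n,a}'(w)}{F_{n,0}'(w)}=
\Big(1+\sum_j(b^{(n)}_j-\delta_{jn})\frac{\phi_j(w)}{\phi_n(w)}\Big)
\Big(1+\sum_j\frac{1-q^{2j}}{1-q^{2n}}|b^{(n)}_j-\delta_{jn}|^2\Big)^{-1/2}.
\end{equation}
On compact subsets of $r<|w|<1$ we have $|\phi_j/\phi_n|\le C\sqrt{j/n}\,|w|^{j-n}$, so the sum $\sum_jr^{|j-n|}|\phi_j/\phi_n|$ is bounded uniformly in $n$. Hence \eqref{ratio} equals $1+O(\|a\|n^{-2})$ on such sets. For $w$ near $\tau$ and $a$ small we may therefore define
\begin{equation}\label{h}
h_n(w)=\log\frac{F_{n,a}'(w)}{F_{n,0}'(w)}=O(\|a\|n^{-2}),
\end{equation}
and this bound too persists in the complexification. By \eqref{cs},
\begin{equation}\label{c0}
c_n=c_n^0\,e^{h_n(\tau)},\qquad t_n=\tfrac12\Imag h_n'(\tau),\qquad
c_n^0=\frac{\sqrt n\,(\tau^n-q^n\tau^{-n})}{\tau\sqrt{1-q^{2n}}}>0 .
\end{equation}
Neither the Dirichlet space of $\CE$ nor the functional $F\mapsto F'(\tau)$ depends on $a$. Parseval's identity thus yields the sum rule
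\begin{equation}\label{sum}
\sum_n|c_n|^2=\sum_n(c_n^0)^2 .
\end{equation}

It remains to check that different parameters give different shapes.

\head{Lemma 3}
{\it Let $\|a\|,\|\tilde a\|<\epsilon$. Suppose that a conformal or anticonformal automorphism $T$ of the sphere maps $D_a$ onto $D_{\tilde a}$. Then $g_{\tilde a}=\sigma\circ g_a\circ\sigma^{-1}$, where $\sigma(w)$ is one of $\pm w$, $\pm\bar w$. If $T$ is a similarity, then $\tilde a=a$ or $\tilde a=\bar a$.}

\head{Proof}
The map $T$ preserves $E_i$ and $E_e$. Since the eigenvalues are simple, it carries $\Real F_{n,a}$ to $\pm\Real F_{n,\tilde a}$, modulo constants. It also induces a conformal or anticonformal automorphism $A$ of $\CE$. By \eqref{ratio}, for both parameters,
\[
\lim_{n\to\infty}|\nabla\Real F_n|^{1/n}=|w|\quad\text{off the focal segment}.
\]
So the continuous function $|w|$ on $\CE$ is invariant under $A$ on a dense set, and hence everywhere. Thus $A$ preserves the focal segment and permutes the foci. A conformal automorphism of $\CE$ with two fixed points is the identity. Consequently $A$ is one of the four symmetries of the ellipse, and it acts on $w$ by one of the maps $\sigma$.

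The map $V_a\to V_{\tilde a}$ induced by $T$ agrees on $\partial V_a$ with $g_{\tilde a}\circ\sigma\circ g_a^{-1}$, which is defined on the complement of $V_a$. Together the two maps form a conformal or anticonformal automorphism of the sphere. Since $g_a$ and $g_{\tilde a}$ are both $w+O(w^3)$, this automorphism agrees with $\sigma$ to second order at $0$, and so equals $\sigma$. This proves the first claim. A similarity fixes $\infty$, which forces $\sigma(\tau)=\tau$. Then $\sigma(w)$ is $w$ or $\bar w$.\done

\section{The solution to the inverse spectral problem}

We now show that the spectral data are coordinates on this class of inclusions.

\head{Theorem 1}
{\it Let $\tau=1/2$ and let $q>0$ be sufficiently small. There are a neighborhood $\CU$ of $0$ in $\CX$ and a number $\delta>0$ with the following properties. Every $D_a$ with $a\in\CU$ has an analytic boundary of positive curvature. Given real $\lambda_n$ and complex $c_n$ for $n\ge1$, and real $t_n$ for $n\ge2$, which obey the sum rule \eqref{sum} and satisfy
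\[
\sup_n n^2\Big|\frac{\lambda_n}{q^n}-1\Big|<\delta,\qquad
\sup_n n^2\Big|\frac{c_n}{c_n^0}-1\Big|<\delta,\qquad
\sup_n n^2|t_n|<\delta,
\]
there is exactly one $a\in\CU$ for which $D_a$ has these spectral data. It depends analytically on the data.}

\head{Proof}
For small $a$ define a sequence $\Psi(a)=(\Psi_N)_{N\ge2}$ by
\[
\Psi_{2n}=-\frac{\xi_n+2i\Imag h_n(\tau)}{n}\quad(n\ge1),\qquad
\Psi_{2n-1}=\frac{2\Real h_n(\tau)+i\Imag h_n'(\tau)}{4r(n-1)}\quad(n\ge2).
\]
By \eqref{est} and \eqref{h}, $\Psi$ is a bounded map from a ball of $\CX$ into $\CX$, and this remains true after complexification. A bounded map into a weighted $\ell^\infty$ space with holomorphic coordinates is holomorphic, by Cauchy's estimates. Hence $\Psi$ is real analytic, and $\Psi(0)=0$.

We compute its derivative at $0$. The second factor in \eqref{ratio} is $1$ to first order, so $\dot h_n=\sum_j\dot b_j^{(n)}\phi_j/\phi_n$. Take $r\le1/8$ and $|w-1/2|\le1/8$. The constants implied in the rest of this computation are absolute. We have
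\[
\frac{\phi_j}{\phi_n}=\sqrt{\frac jn}\,w^{j-n}(1+O(r^2)),\qquad
\dot b_j^{(n)}=O(r^{|j-n|}\|a\|n^{-2}).
\]
The terms with $|j-n|\ge2$ therefore contribute $O(r^2\|a\|n^{-2})$. Evaluating the other three terms by \eqref{lin}, we obtain
\[
\dot h_n(w)=-\frac{in}2\Imag a_{2n}+\frac{r(n-1)}{w}\,\bar a_{2n-1}-r(n+1)\,w\,a_{2n+1}+O(r^2\|a\|n^{-2}),
\]
where the second term is absent for $n=1$. By Cauchy's estimate this formula may be differentiated at $w=1/2$. It follows that
\[
\dot\Psi_{2n}=a_{2n}+O(r\|a\|n^{-3}),\qquad
\dot\Psi_{2n-1}=a_{2n-1}-\frac{n+1}{4(n-1)}\,a_{2n+1}+O(r\|a\|n^{-3}).
\]
Since $(n+1)/(4(n-1))\le3/4$ for $n\ge2$, the derivative of $\Psi$ at $0$ differs from the identity by an operator of norm at most $3/4+O(r)$. For small $r$ it is invertible. By the inverse function theorem, $\Psi$ is an analytic diffeomorphism between neighborhoods of $0$ in $\CX$.

By \eqref{c0}, prescribing $\Psi(a)$ is the same as prescribing all the $\lambda_n$, the argument of $c_1$, and $c_n$ and $t_n$ for $n\ge2$. The given data correspond to a value of $\Psi$ whose norm tends to zero with $\delta$. The only remaining number is $|c_1|$. It takes the required value because both the given data and the data of $D_a$ obey \eqref{sum}.

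Finally, \eqref{Phi0} shows that $\Phi_0\to1/(w-\tau)$ near the unit circle as $r\to0$. So $\partial D_0$ tends to a circle with all derivatives, and it has positive curvature for small $r$. By continuity the same holds for $\partial D_a$ once $\CU$ is small enough.\done

\head{Theorem 2}
{\it For every sufficiently small $q>0$ there are $\delta>0$ and a continuous family of strictly convex inclusions $D(t)$ with analytic boundaries, indexed by the real sequences $t=(t_n)_{n\ge2}$ with $\sup n^2|t_n|<\delta$, such that for every $t$
\begin{equation}\label{main}
M_{D(t)}(z)=4\pi\sum_{n\ge1}n\,\big(2^{-n}-2^nq^n\big)^2
\begin{pmatrix}\dfrac1{q^n-z}&0\\[2mm]0&\dfrac1{-q^n-z}\end{pmatrix}.
\end{equation}
The inclusions $D(t)$ and $D(\tilde t\,)$ are not similar unless $\tilde t=\pm t$.}

\head{Proof}
Apply Theorem 1 with $\lambda_n=q^n$ and $c_n=c_n^0$. Then \eqref{main} follows from \eqref{M} and \eqref{c0}. By Lemma 3, two members can be similar only if their parameters $a$ are equal or complex conjugate. Since $D_{\bar a}$ is the mirror image of $D_a$ in the real axis, conjugation replaces $t$ by $-t$.\done

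\head{Remark 1}
Theorem 1 is also a realizability theorem. Every Markov function \eqref{M} with data in the stated neighborhood, obeying \eqref{sum}, is exactly the response of a single convex inclusion. No limit of microstructures is involved, and each such function is realized by an infinite-dimensional family.

\head{Remark 2}
The dilute approximation for a suspension of fibers involves their cross-section only through $M_D$ \cite{AK}. The same is true of the self-consistent and differential schemes for randomly oriented grains \cite{Milton}. None of them can distinguish the cross-sections $D(t)$.

\section{Incorporating the quadrupole moment}

Theorem 1 identifies the missing information. Take the single applied field $e=(1,0)$, and for real contrasts write the far field as
\[
U-e\cdot x=\Real\Big(\frac{p_1(z)}x+\frac{p_2(z)}{x^2}+\cdots\Big).
\]
The real and imaginary parts of $p_1$ and $p_2$ are four scalar response functions. Each extends analytically off $[-1,1]$, and is therefore determined by its values over a band of frequencies on which the contrast varies.

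\head{Corollary}
{\it The functions $p_1$ and $p_2$ determine the inclusion among the $D_a$ with $a\in\CU$.}

\head{Proof}
We may assume $\CU$ is so small that $\Real c_n>0$ for all $n$. By Lemma 1, the positive poles of $p_1$ are then exactly the $\lambda_n$, with residues $(1-\lambda_n^2)(\Real c_n)c_n$. These determine $c_n$. The residue of $p_2$ at $\lambda_n$ is $s_n$ times that of $p_1$, which determines $t_n$. Thus $\Psi(a)$ is known, and $\Psi$ is injective on $\CU$.\done

\section{Application to hearing the shape of an ellipse}

If only the resonances are prescribed, there is no restriction on the eccentricity. Recall that the ellipse with semi-axes $1\pm q$ has spectrum $\{\pm q^n\}$.

\head{Theorem 3}
{\it For every $q\in(0,1)$ there is $\delta>0$ such that the following holds. If
\[
\sup_n n^2|\lambda_nq^{-n}-1|<\delta,
\]
then there is a continuous family of strictly convex analytic curves with spectrum exactly $\{\pm\lambda_n\}$, indexed by a ball in an infinite-dimensional Banach space. At most eight members of the family lie in any one M\"obius equivalence class. When $\lambda_n=q^n$, the family contains the ellipse with semi-axes $1\pm q$.}

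\head{Proof}
Choose any $\tau\in(r,1)$. Consider the map from a ball of $\CX$ to $\CX$ that replaces each $\Real a_{2n}$ by $-\xi_n/(n(1-q^{2n}))$ and leaves $\Imag a_{2n}$ and $a_{2n+1}$ unchanged. By Lemma 2 it is analytic, and its derivative at $0$ is the identity. So near $0$ we may prescribe all the $\xi_n$ and still choose all the $\Imag a_{2n}$ and $a_{2n+1}$ freely.

By \eqref{Phi0}, there is a M\"obius map that takes $\partial D_0$ to the ellipse. Apply it to the curves $\partial D_a$. It preserves their spectra, since it only interchanges $E_i$ and $E_e$. The image curves are close to the ellipse with all derivatives, so they are strictly convex. By Lemma 3, at most four parameters give curves equivalent to a given one by a map that preserves the two sides. Curves equivalent to it by maps that exchange the sides are equivalent to one another by maps that preserve them. This adds at most four more.\done

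\section{Generalizations}

The smallness of $q$ and of $a$ gave convexity and exact coordinates. It is not needed for the existence of deformations.

\head{Theorem 4}
{\it Let $0<r<\tau<1$ be arbitrary, and let $f_{a^0}(w)=w+O(w^3)$ be any function that is holomorphic and univalent in a neighborhood of the closed unit disc. There is a neighborhood of $a^0$ in $\CX$ with an open dense subset, each point of which lies on an infinite-dimensional analytic submanifold where the function $M_{D_a}$ is constant. Each similarity class of inclusions occurs at most twice on such a submanifold.}

\head{Proof}
The quotient in \eqref{gr} for $a^0$ is holomorphic and nonzero near the closed bidisc, so $a^0$ is admissible. Constants may now depend on $a^0$, $r$ and $\tau$.

{\it The high modes.} At $a^0$ the operator $K$ is compact on $\ell^\infty$ and maps it into $\ell^2$, because $K_{mj}=O((m+j)^{-2})$. Grunsky's inequality \cite{Pommerenke} states that the Grunsky matrix of a univalent function has norm at most $1$ on $\ell^2$. Applied in a slightly larger disc, it gives $\|K\|_{\ell^2\to\ell^2}<1$. Hence $I-K$ is invertible on $\ell^\infty$.

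By \eqref{B}, the derivatives $dG_n(0)$ are uniformly bounded, act on each coordinate separately, and tend to the identity on each fixed coordinate. Therefore $K\,dG_n(0)\to K$ in norm, and the operators $I-K\,dG_n(0)$ have uniformly bounded inverses for large $n$. Move the term $K\,dG_n(0)y$ to the left of \eqref{fix} and apply this inverse. We obtain a contraction on a ball of radius $Cn^{-2}$, for all $n\ge n_0$ and all $a$ in a fixed complex neighborhood of $a^0$.

Thus the modes with $n\ge n_0$ exist, depend analytically on $a$, and satisfy \eqref{est} and \eqref{h} with $\|a\|$ replaced by $1$. For large $n_0$ the Hilbert--Schmidt argument shows that $e_1,\ldots,e_{n_0-1}$ and the $b^{(n)}$ with $n\ge n_0$ form a basis of $\ell^2$. So these modes account for all but $2n_0-2$ of the eigenfunctions. The proof of Lemma 3 uses only large $n$, and it applies unchanged. This gives the last assertion of the theorem.

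{\it Their variation.} Now let a dot denote the derivative at $a^0$ in a direction $\dot a$. Define $\alpha$ by
\[
\sum_N\alpha_Nw^N=\frac1{f_{a^0}'(w)}\sum_N\dot a_Nw^N .
\]
The map $\dot a\mapsto\alpha$ is an isomorphism of $\CX$. By \eqref{gr}, $\dot\gamma$ is the product of $\sum\dot a_{m+j}w^mv^j$ with $(w-v)/(f_{a^0}(w)-f_{a^0}(v))$. The second factor has exponentially decaying coefficients and equals $1/f_{a^0}'(w)$ when $v=w$. Hence, for $m\ge n/2$, the entry $\dot K_{mn}$ equals $\sqrt{mn}\,\alpha_{m+n}$ up to an error $o(n^{-2})\|\alpha\|$, uniformly in $m$.

The absolute sum of row $m$ is $O(1/m)$ for $K$ and $O(\|\alpha\|/m)$ for $\dot K$. Also $y=O(n^{-2})$ and $\dot y=O(\|\alpha\|n^{-2})$. Differentiating \eqref{fix} therefore gives
\[
\dot y_m=\sqrt{mn}\,\alpha_{m+n}+o(n^{-2})\|\alpha\|\quad\text{for }m\ge n/2 .
\]
The terms with $j<n/2$ contribute exponentially little to \eqref{ratio}. Using \eqref{B}, we find, with errors $o(n^{-2})\|\alpha\|$ as $n\to\infty$,
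\begin{equation}\label{model}
\dot\xi_n\approx-n\Real\alpha_{2n},\qquad
\dot h_n(\tau)\approx-n\sum_{d\ne0}\frac{\tau^d\Real\alpha_{2n+d}}{r^{-d}-r^d}-in\sum_{d}\frac{\tau^d\Imag\alpha_{2n+d}}{r^{-d}+r^d},
\end{equation}
where $\alpha_N=0$ for $N<2$. Consider the series
\[
\sum_{d\ \rm odd}\frac{w^d}{r^{-d}-r^d}\qquad\text{and}\qquad\sum_{d\ \rm even}\frac{w^d}{r^{-d}+r^d},\qquad r<|w|<1/r .
\]
With $w=e^{i\theta}$, they are nonzero multiples of the Jacobi functions ${\rm sn}(2{\bf K}\theta/\pi)$ and ${\rm dn}(2{\bf K}\theta/\pi)$ of nome $q$, where ${\bf K}$ is the real quarter period \cite[\S22.6]{WW}. In this annulus the first vanishes only on $|w|=1$, and the second does not vanish at all. So on $|w|=\tau$ their reciprocals have exponentially decaying Fourier coefficients, and convolution with these coefficients preserves polynomial decay.

Now prescribe the right sides of \eqref{model} for $n\ge n_0$, as sequences of size $O(n^{-2})$. Divide them by $n$, extend them by zero to all integers, and solve the resulting equations on all integers, as follows. Set $\Imag\alpha_N=0$ for odd $N$. The first equation gives $\Real\alpha_N$ for even $N$. The two inverse convolutions then give $\Real\alpha_N$ for odd $N$ and $\Imag\alpha_N$ for even $N$. Discarding the $\alpha_N$ with $N<2$ causes an error that is exponentially small in $n$.

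The bounds in this construction do not depend on $n_0$, while the relative errors tend to zero as $n_0\to\infty$. For large $n_0$ a Neumann series therefore gives a bounded right inverse for the derivative at $a^0$ of the analytic map
\[
a\mapsto Y(a)=\big(n^2\xi_n,\ n^2h_n(\tau)\big)_{n\ge n_0}\in\ell^\infty(\mathbb R\times\mathbb C).
\]
The range of this right inverse has infinite codimension, so the kernel $\CX_0$ of the derivative is infinite-dimensional. Near $a^0$ we thus have analytic coordinates $(Y,\eta)$ with $\eta\in\CX_0$.

{\it The low modes.} By Lemma 1, $M_{D_a}$ is the sum of a function determined by $Y$ and a rational function that has at most $2n_0-2$ simple poles and vanishes at infinity. So it is determined by $Y$ together with its values $W(a)$ at $4n_0$ fixed points $z>1$.

These values are analytic in $a$. Indeed, identify $H$ with a space of functions of $w$ on the unit circle. Then $E_e$ and $\ell$ do not depend on $a$. The real part $u$ of \eqref{faber} equals $\Real\sum_j(\bar d+Zd)_jw^j/\sqrt j$, and by Stokes' theorem
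\[
E_i(u,u)=\pi\big(\|d\|_2^2-\|Zd\|_2^2\big).
\]
Since $\|Z\|\le q$ by Grunsky's inequality, the map $d\mapsto\bar d+Zd$ is invertible on $\ell^2$. By density the formula holds on all of $H$. Hence $E_i$, and with it the solution of \eqref{weak}, depends analytically on $a$.

The rank of $\partial W/\partial\eta$ is finite, and by analyticity it is maximal on an open dense subset of a connected neighborhood of $a^0$. At each point of this subset, the constant rank theorem shows that the common level set of $Y$ and $W$ is locally an analytic submanifold of finite codimension in $\CX_0$. On it $M_{D_a}$ is constant.\done

\head{Remark}
All these results concern one planar inclusion in an unbounded matrix. We have not proved analogues for bounded inclusions in three dimensions or for periodic arrays at positive volume fraction. The uniqueness in Section 5 is local, and we do not know whether the dipole and quadrupole responses determine every smooth simply connected inclusion.

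\end{document}
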